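\documentclass[12pt]{amsart}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{conjecture}[definition]{Conjecture}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\db}{{\boldsymbol d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cone}{cone}
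\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lev}{lev}

\title{Projective dimension and Betti polygons up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that along every invariant chain of graded ideals, over any field and with any number of rows of variables, the projective dimension differs by a bounded amount from a linear function with integer slope. This is the asymptotic form of a conjecture of Le, Nagel, Nguyen, and R\"omer. If the ideals are homogeneous in each column, then the convex hulls of their Betti tables stay within bounded distance of the dilates of a lattice polygon.
\end{abstract}
\maketitle

\section{Introduction}

The polyhedral theorems up to symmetry of Le and R\"omer \cite{LR} belong to a larger program \cite{KLR}, according to which a symmetric chain of cones, monoids, or ideals should be governed by finitely many data. For ideals this is known for the generators \cite{AH07,Co87,HS12}, for the Hilbert series \cite{NR17}, and for the syzygies in each fixed homological degree \cite{NR19}. However, the resolutions become longer along the chain, and these theorems do not reach their far end. This leaves the following problem.

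\begin{problem}
Determine how minimal free resolutions grow along an invariant chain of ideals.
\end{problem}

Let $K$ be a field, fix $c\ge1$, and put $R_n=K[x_{k,j}\colon k\in[c],\ j\in[n]]$, where $[n]=\{1,\dots,n\}$. A chain of ideals $I_n\subseteq R_n$ is \emph{$\Inc^i$-invariant} if $\pi(I_m)\subseteq I_n$ for each strictly increasing map $\pi\colon[m]\to[n]$ that fixes all $j\le i$. Here $\pi(x_{k,j})=x_{k,\pi(j)}$. Every $\Sym$-invariant chain has this property. Le, Nagel, Nguyen, and R\"omer proposed the following answer.

\begin{conjecture}[{\cite[Conjecture 1.3]{LNNR2}, \cite[Conjecture 1.1]{LNNR}}]
\label{cj:LNNR}
Along an $\Inc^i$-invariant chain of graded ideals, $\pd(R_n/I_n)$ and $\reg(R_n/I_n)$ are eventually linear functions of $n$.
\end{conjecture}

The papers \cite{LNNR,LNNR2} contain linear bounds and settle some special cases, such as Artinian chains. Most later results concern monomial ideals with $c=1$. For these, Murai \cite{Mu} proved the conjecture for $\Sym$-invariant chains (see also Raicu \cite{Ra}). Le and Nguyen \cite{LN} proved the statement on projective dimension for saturated $\Inc^0$-invariant chains, and the existence of $\lim\reg(I_n)/n$ without saturation. Edge ideals are treated in \cite{HHLNN,HNT}. Under the much stronger hypothesis of $\mathrm{GL}$-invariance there are theorems of Sam and Snowden \cite{SS} and of Ganapathy \cite{Ga}. For arbitrary graded ideals, as far as we know, even the existence of $\lim\pd(R_n/I_n)/n$ had not been established. The question does not reduce to monomial ideals, because passing to initial ideals can change the slope (Example~\ref{ex:basic}).

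Our main result, Theorem~\ref{t:pd}, says that for \emph{every} $\Inc^i$-invariant chain of proper graded ideals there is an integer $b$ with
\[
\pd(R_n/I_n)=bn+O(1).
\]
There is no restriction on $K$, $c$, or $i$, and the result holds for all finitely generated graded OI-modules that do not vanish eventually. More can be said for \emph{column-graded} chains, in which each $I_n$ is homogeneous in every column of variables separately. Determinantal ideals and toric ideals of hierarchical models are examples. For such a chain, Theorem~\ref{t:polygon} gives a lattice polygon $\Pi$ such that
\[
\conv\{(p,q)\colon \beta_{p,q}(R_n/I_n)\ne0\}
\]
stays within bounded distance of $n\Pi$. In particular, $\reg(R_n/I_n)=an+O(1)$ for an integer $a$. We do not determine the bounded error terms, and we do not treat the regularity of chains that are not column-graded.

The proof has three steps. First, a finitely generated OI-module is annihilated by a composite of mapping cone functors built from the shift (Theorem~\ref{t:CH}). This is a derived version of the column-by-column induction of Nagel and R\"omer \cite{NR17}, written with the shift and derivative functors of FI-theory \cite{CE,CEFN}. Second, these functors yield commuting operators on the extreme part of Koszul homology. A joint eigenvalue defines a quotient $B$ of $R_1$, and an eigenvector can be multiplied indefinitely by a syzygy of $B$ (Theorem~\ref{t:ray}). For monomial ideals with $c=1$, the idea of propagating a syzygy one column at a time appears in \cite{LN,Mu}. This step gives lower bounds only for a set of $n$ with bounded gaps. Third, a coherence argument, inspired by Gan and Li \cite{GL}, extends the bounds to all $n$ (Theorem~\ref{t:all}).

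Section~\ref{s:chains} fixes the notation. The three steps occupy Sections~\ref{s:CH}, \ref{s:rays}, and~\ref{s:all}. The main theorems are deduced in Section~\ref{s:main}, and Section~\ref{s:remarks} applies them to lattices and monoids from algebraic statistics.

\section{Chains of ideals}
\label{s:chains}

In this section we regard chains as OI-modules and introduce the operations that will be applied to them. Write $A=K[x_1,\dots,x_c]$, so that $R_n=A^{\otimes n}$.

\subsection{OI-modules}

An \emph{OI-module} $M$ consists of $R_n$-modules $M_n$ for $n\ge0$ and additive maps $\pi_*\colon M_m\to M_n$, one for each strictly increasing $\pi\colon[m]\to[n]$. These maps are functorial and satisfy $\pi_*(fy)=\pi(f)\pi_*(y)$. Elements of $M_n$ have \emph{width} $n$. We call $M$ \emph{graded} if each $M_n$ is nonnegatively graded and the maps $\pi_*$ preserve degrees. We use the theorem of Nagel and R\"omer \cite[Section 6]{NR19} that every finitely generated OI-module is Noetherian.

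An $\Inc^i$-invariant chain defines an OI-module as follows. Put $M_n=R_n/I_n$ for $n\ge i$, with $I_0=0$, and $M_n=0$ for $n<i$. Let $\pi_*$ be the induced map if $\pi$ fixes $[i]$, and zero otherwise. This is functorial, because a composite of increasing maps fixes $[i]$ exactly when both factors do. The module is generated by $1\in M_i$.

\subsection{Shifts}

For a complex $Y$ of OI-modules put $(\Sigma Y)_n=Y_{n+1}$, where $R_n$ and the increasing maps act through the last $n$ columns. The first column gives an action of $A$ on $\Sigma Y$ by endomorphisms. The maps $j\mapsto j+1$ induce a morphism $\iota\colon Y\to\Sigma Y$. For $e\in A$ put $\iota_e=e\cdot\iota$. These morphisms are natural in $Y$.

Given a set $W$ of monomials of $A$, write $W\otimes Y=\bigoplus_{w\in W}Y(-\deg w)$ and define
\[
\Delta_WY=\cone\big(\iota_W\colon W\otimes Y\longrightarrow\Sigma Y\big),
\qquad \iota_W=(\iota_w)_{w\in W}.
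\]
Thus $\Delta_\emptyset=\Sigma$. The functor $\Delta_W$ preserves quasi-isomorphisms, mapping cones, and direct sums. A \emph{descendant} of $M$ is a complex of the form $\Delta_{U_h}\cdots\Delta_{U_1}M$ with $h\ge0$. If $M$ is graded and finitely generated and $Y$ is a descendant, then $Y_n$ is a bounded, nonnegatively graded complex that is finite dimensional in each degree.

\subsection{Koszul homology}

Let $\KK_n(Y)$ be the total Koszul complex of the variables of $R_n$ on $Y_n$, and let $T_n(Y)$ be its homology. A \emph{class} is a nonzero homogeneous element of $T_n(Y)$. It has a homological degree $p$ and an internal degree $q$. For a module, $T_n(M)_{p,q}=\Tor_p^{R_n}(M_n,K)_q$.

Suppose that $M$ comes from a column-graded chain. Then $\KK_n(Y)$ is also graded by column degrees $\db\in\ZZ_{\ge0}^n$ for each descendant $Y$. Here $\Sigma$ forgets the degree of the first column, and the twists in $W\otimes Y$ affect only $q$. We write $s=d_1+\dots+d_n$. Note that $0\le s\le q$.

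\begin{lemma}
\label{l:nakayama}
Let $Y$ be a descendant of a finitely generated graded OI-module. If $T_n(\Sigma Y)$ has a class of degree $(p,q)$, then $T_{n+1}(Y)$ has a class of degree $(p,q')$ with $q'\le q$. In the column-graded case, if the first class has column degrees $\db$, then the second can be chosen with column degrees $(d,\db)$ for some $d$.
\end{lemma}

\begin{proof}
Let $F$ be a minimal graded free resolution of the complex of $A$-modules $\KK_n(\Sigma Y)$. Since $\KK_{n+1}(Y)$ is the Koszul complex of $x_1,\dots,x_c$ on $\KK_n(\Sigma Y)$, we have $T_{n+1}(Y)_p=F_p\otimes_AK$. The hypothesis gives $(F_p)_q\ne0$, so $F_p$ has a basis element of degree at most $q$. In the column-graded case, apply this argument to the component of column degree $\db$.
\end{proof}

\begin{lemma}
\label{l:columns}
If $M$ comes from a column-graded chain, then there is an integer $D_0\ge1$ that bounds every column degree in $T_n(Y)$, for all $n$ and all descendants $Y$.
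\end{lemma}

\begin{proof}
For a suitable monomial order the initial ideals $\ini(I_n)$ form an $\Inc^i$-invariant chain \cite[Lemma 7.1]{NR17}, which is generated by finitely many orbits \cite{HS12}. So the exponents in their minimal generators are bounded. The Taylor resolution and the upper semicontinuity of multigraded Betti numbers \cite[Theorem 8.29]{MS} give a bound for $Y=M$. The same bound passes from $Y$ to $\Sigma Y$ by Lemma~\ref{l:nakayama}, and then to $\Delta_UY$ by the long exact sequence.
\end{proof}

\section{Equivariant Cayley--Hamilton theorem}
\label{s:CH}

One may think of $\Delta_W$ as the difference between the operator $\Sigma$ and the scalar $W$. The goal of this section is to show that a product of such differences annihilates any given finitely generated module. An \emph{order ideal} is a possibly empty set of monomials that is closed under taking divisors.

\begin{theorem}
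\label{t:CH}
For every finitely generated OI-module $M$ there are order ideals $W_1,\dots,W_m$ such that $\Delta_{W_m}\cdots\Delta_{W_1}M$ is acyclic.
\end{theorem}

Gradings play no role here. Order the monomials of $A$ degree-lexicographically.

\begin{lemma}
\label{l:filtration}
Let $P$ be a finitely generated OI-module, let $N$ be an OI-module on which $A$ acts by endomorphisms, and let $\varphi\colon A\otimes_KP\to N$ be an $A$-linear surjection. For a monomial $e$ put
\[
N_{<e}=\sum_{e'<e}\varphi(e'\otimes P),\qquad
P_e=\{y\in P\colon\varphi(e\otimes y)\in N_{<e}\}.
\]
Then $N$ has an exhaustive ascending filtration with successive quotients $P/P_e$. Moreover, $P_e\subseteq P_{e'}$ whenever $e$ divides $e'$, and only finitely many distinct submodules $P_e$ occur.
\end{lemma}

\begin{proof}
The first claim is clear, and the second follows from $fN_{<e}\subseteq N_{<fe}$ for monomials $f$. If infinitely many distinct $P_e$ occurred, Dickson's lemma would give an infinite divisibility chain along which they are distinct. This is impossible, since $P$ is Noetherian.
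\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CH}]
Consider lists $(P^1,W_1),\dots,(P^m,W_m)$ of OI-modules and order ideals. Let $\Lc_j$ be the smallest full triangulated subcategory of the derived category of OI-modules that contains $P^1,\dots,P^j$ and is closed under direct sums. In particular $\Lc_0=0$. Call the list \emph{admissible} if $\Delta_{W_j}P^j\in\Lc_{j-1}$ for all $j$.

For an admissible list, the triangles defining $\Delta_{W_j}P^j$ show that $\Sigma P^j\in\Lc_j$. So each $\Lc_j$ is stable under $\Sigma$, and hence under every $\Delta_U$. It follows that $\Delta_{W_j}\Lc_j\subseteq\Lc_{j-1}$. Thus $\Delta_{W_m}\cdots\Delta_{W_1}$ annihilates $\Lc_m$.

Call a module \emph{resolvable} if it lies in $\Lc_m$ for some admissible list. We must show that $M$ is resolvable. Admissible lists can be concatenated. Hence a module is resolvable if it has a countable exhaustive ascending filtration whose quotients come from a finite set of resolvable modules.

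Let $M$ be generated in widths at most $u$. We use induction on $u$, starting with $M=0$ for $u=-1$. By Noetherian induction we may also assume that all proper quotients of $M$ are resolvable. Apply Lemma~\ref{l:filtration} to the image $N$ of $A\otimes M\to\Sigma M$, and let $W=\{e\colon M_e=0\}$, where $M_e\subseteq M$ are the submodules given by the lemma. This is an order ideal. Comparing associated graded modules shows that $\iota_W$ is injective and that $N/\iota_W(W\otimes M)$ is filtered by the proper quotients $M/M_e$ with $e\notin W$. So this module is resolvable.

Next, $M_{n+1}$ is spanned over $A\otimes R_n$ by elements $\pi_*y$, where $y$ runs through the generators of $M$. If the image of $\pi$ misses $1$, then $\pi_*y\in N$. Otherwise $\pi_*y$ lies in the submodule $P\subseteq\Sigma M$ generated by those generators of $M$ that have positive width. So $\Sigma M/N$ is a quotient of $A\otimes P$. As $P$ is finitely generated in widths at most $u-1$, Lemma~\ref{l:filtration} and the induction hypothesis show that $\Sigma M/N$ is resolvable.

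Therefore $\Delta_WM\simeq\coker\iota_W$ is resolvable. Appending $(M,W)$ to an admissible list for this module shows that $M$ is resolvable.
\end{proof}

\section{Rays of syzygies}
\label{s:rays}

In this section and the next, $K$ is algebraically closed and $M$ is a finitely generated graded OI-module. Fix $W_1,\dots,W_m$ as in Theorem~\ref{t:CH} and put
\[
Y^0=M,\qquad Y^j=\Delta_{W_j}Y^{j-1}\quad(1\le j\le m).
\]
We measure classes by a linear form $\ell$ on $\RR^2$, in one of two settings.

\smallskip
\noindent\textbf{(G)} The module $M$ is arbitrary. For each $j$, consider the quotient of $A$ by the lexsegment ideal for which this quotient has the Hilbert function of $KW_j$. Let $D_0\ge1$ bound the internal degrees of the nonzero Betti numbers of these quotients. Let $g$ be the number of pairs of monomials $(e,w)$ with $\deg w<\deg e\le D_0$, and put $L=g2^g$. We take
\[
\ell(p,q)=p-\delta q\qquad\text{with}\qquad 0\le\delta<\frac1{(L+2)D_0}.
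\]
The \emph{level} of a class $v$ is $\lev(v)=\ell(p,q)$.

\smallskip
\noindent\textbf{(C)} The module $M$ comes from a column-graded chain, $D_0$ is as in Lemma~\ref{l:columns}, and $\ell$ is arbitrary. The \emph{level} of a class $v$ is $\lev(v)=\ell(p,s)$.

\smallskip
In both settings let $\Omega=\{0,\dots,c\}\times\{0,\dots,D_0\}$. Let $t_n(Y)$ be the largest level of a class in $T_n(Y)$, or $-\infty$ if there is none. For $a\in\RR$ we say that $Y$ is \emph{$a$-small} if $t_n(Y)-an$ is bounded above. Lemmas~\ref{l:nakayama} and~\ref{l:columns} give $t_n(\Sigma Y)\le t_{n+1}(Y)+O(1)$, and clearly $t_n(U\otimes Y)\le t_n(Y)$. Hence for every descendant $Y$:
\begin{equation}
\label{e:small}
\text{if $Y$ is $a$-small, then so is $\Delta_UY$ for every $U$.}
\end{equation}

The main result of this section says that a failure of smallness is witnessed by a whole ray of classes.

\begin{theorem}
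\label{t:ray}
Suppose that $M$ is not $a$-small. Then there are $(r,d)\in\Omega$ with $\ell(r,d)>a$, a descendant $Y$ of $M$, and classes $v_n\in T_n(Y)$ for all $n\gg0$, with the following properties:
\begin{enumerate}
\item $\lev(v_n)=\ell(r,d)n+O(1)$.
\item In setting (G), $v_n$ has degree $(rn,dn)+O(1)$. In setting (C), the difference $q-s$ is the same for all $v_n$.
\item For each fixed $k$, the image of $v_n$ under $\iota^k\colon T_n(Y)\to T_n(\Sigma^kY)$ is nonzero for $n\gg0$.
\end{enumerate}
\end{theorem}

We prove it after four lemmas. Fix $a$ and write ``small'' for ``$a$-small''. A statement holds for \emph{high} classes if it holds in every width $n$ for all classes of level greater than $an+C$, where $C$ does not depend on $n$. The constant $C$ will be enlarged finitely many times, which absorbs all bounded changes of level.

Since $Y^0$ is not small and $Y^m$ is acyclic, there is a $j$ such that $Y^j$ is small and $Y^{j-1}$ is not. Put $W=W_j$, and call a complex $Y$ \emph{stable} if $\Delta_WY$ is small. Thus $Y^{j-1}$ is stable and not small. Put
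\[
D=\begin{cases}
D_0&\text{in setting (C)},\\
\infty&\text{in setting (G) with }\delta=0,\\
(L+1)D_0+\lceil c/\delta\rceil&\text{in setting (G) with }\delta>0.
\end{cases}
\]
In each case the maps $\iota_e$ with $\deg e\le D$ change levels by a bounded amount.

If $Y$ is stable, then $\iota_W\colon KW\otimes T_n(Y)\to T_n(\Sigma Y)$ is bijective in high levels. So for monomials $e$ with $\deg e\le D$ and $w\in W$ we can define operators $\theta_{e,w}$ on the high part of $T_n(Y)$ by
\begin{equation}
\label{e:theta}
\iota_ev=\sum_{w\in W}\iota_w(\theta_{e,w}v).
\end{equation}
The operator $\theta_{e,w}$ preserves $p$ and adds $\deg e-\deg w$ to $q$. We call this difference its \emph{degree}. In setting (C) the operators preserve column degrees, and those of nonzero degree vanish, because $\iota_wv$ has degree $\deg w$ in the first column.

Each operator is induced by a diagram of complexes
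\begin{equation}
\label{e:zigzag}
Y\xrightarrow{\ \iota_e\ }\Sigma Y\xleftarrow{\ \iota_W\ }W\otimes Y\xrightarrow{\ \mathrm{pr}_w\ }Y.
\end{equation}
So the operators commute with morphisms between stable complexes. Since $\Sigma\Delta_WY$ is small, applying $T_n(\Sigma\,\cdot\,)$ to \eqref{e:zigzag} also gives an operator on the high part of $T_n(\Sigma Y)$. We denote it by $\Sigma\theta_{e,w}$.

\begin{lemma}
\label{l:commute}
Let $Y$ be a stable descendant.
\begin{enumerate}
\item Every $\Delta_UY$ is stable.
\item $(\Sigma\theta_{e,w})(\iota_fv)=\iota_f(\theta_{e,w}v)$ whenever $f$ is a monomial and $\iota_fv$ lies in a high level.
\item The operators $\theta_{e,w}$ commute on high classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applying $\Delta_W$ to the triangle that defines $\Delta_UY$ gives a triangle
\[
U\otimes\Delta_WY\longrightarrow\Delta_W\Sigma Y\longrightarrow\Delta_W\Delta_UY.
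\]
For $U=W$ the outer terms are small by \eqref{e:small}, so $\Delta_W\Sigma Y$ is small. The same triangle now gives the claim for every $U$.

(ii) The natural transformation $\iota_f$ commutes with the three arrows of \eqref{e:zigzag}.

(iii) Let $\theta$ be one of the operators. Apply $\Sigma\theta$ to \eqref{e:theta}. By (ii) we get $\iota_e(\theta v)=\sum_w\iota_w(\theta\theta_{e,w}v)$. Compare this with \eqref{e:theta} for $\theta v$.
\end{proof}

\begin{lemma}
\label{l:cut}
There is a stable descendant $Y$ that is not small and that, in setting (G), has the following property: every product of $L$ operators $\theta_{e,w}$ with $\deg w<\deg e\le D_0$ vanishes on high classes.
\end{lemma}

\begin{proof}
In setting (C) take $Y=Y^{j-1}$. In setting (G), let $Y$ be stable and not small, and let $\theta=\theta_{e,w}$ be one of the operators in question. If $e\in W$, then $\theta=0$. Otherwise put $U=(W\setminus\{w\})\cup\{e\}$ and $Y'=\Delta_UY$, which is stable. In high levels, $\iota_W^{-1}\iota_U$ is the identity on the summands indexed by $W\setminus\{w\}$, and modulo these it is $\theta$. So in high levels there is an exact sequence
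\[
0\longrightarrow\coker\theta\longrightarrow T_n(Y')\longrightarrow\ker\theta\longrightarrow0,
\]
with degree shifts that do not depend on $n$. By naturality its maps commute with all the operators.

Among the classes of level $t_n(Y)$, one with least $q$ is not in the image of $\theta$. Hence $Y'$ is not small. Moreover, $\theta^2=0$ on high classes of $Y'$, and an operator that is nilpotent for $Y$ remains so for $Y'$, with at most twice the exponent. Start with $Y^{j-1}$ and treat each of the at most $g$ operators in turn. At the end their $2^g$th powers all vanish, and the claim follows because they commute.
\end{proof}

From now on $Y$ is as in Lemma~\ref{l:cut}. Let $\Lambda$ be the exterior algebra on $c$ generators. Filtering $\KK_{n+1}(Y)$ by the exterior degree in the first column gives a spectral sequence
\begin{equation}
\label{e:ss}
E^1_{r,p}=\Lambda^r\otimes T_n(\Sigma Y)_p\ \Longrightarrow\ T_{n+1}(Y)_{r+p}.
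\end{equation}
Its differentials are maps $E^u_{r,p}\to E^u_{r-u,p+u-1}$, and the first one is the Koszul differential of the $A$-module $T_n(\Sigma Y)_p$. An element has the degrees and the level to which it contributes in $T_{n+1}(Y)$. In setting (C) we discard the summands of degree greater than $D$ in the first column, which does not affect $T_{n+1}(Y)$. Then the levels of $\epsilon\otimes y\in E^1$ and of $y$ differ by a bounded amount. In particular $W\ne\emptyset$, since otherwise $\Sigma Y$, and hence $Y$, would be small. Thus $1\in W$.

The spectral sequence is functorial in $Y$, and the middle arrow of \eqref{e:zigzag} induces an isomorphism on $E^1$ in high levels. So the operators $\theta_{e,w}$ act on the high part of \eqref{e:ss}, compatibly with their action on $T_{n+1}(Y)$. In high levels
\[
E^1=\Lambda\otimes KW\otimes T_n(Y),
\]
and by Lemma~\ref{l:commute}(ii) the operators act on the last factor. The first differential is determined by
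\begin{equation}
\label{e:action}
x_k\cdot(w\otimes v)=\sum_{w'\in W}w'\otimes\theta_{x_kw,w'}v\qquad(\deg w<D).
\end{equation}

The operators of degree zero commute and preserve the finite dimensional homogeneous components. So the high part of $T_n(Y)$ is a direct sum of their joint generalized eigenspaces $T_n^\lambda$, where $\lambda=(\lambda_{e,w})$. The high part of \eqref{e:ss} decomposes accordingly, and all operators respect these decompositions. Let $t_n^\lambda$ be the largest level in $T_n^\lambda$. We put $\lambda_{e,w}=0$ if $\deg e\ne\deg w$.

\begin{lemma}
\label{l:algebra}
Suppose that $t_n^\lambda$ is high for some $n$. Let $\phi\colon A\to KW$ be the linear map that sends a monomial $e$ to $\sum_w\lambda_{e,w}w$ if $\deg e\le D$, and to zero otherwise. Then $J=\ker\phi$ is a graded ideal, and the monomials in $W$ of degree at most $D$ form a basis of $B_\lambda=A/J$. Moreover, $\Tor^A_r(B_\lambda,K)_d=0$ for $D_0<d\le D$.
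\end{lemma}

\begin{proof}
Among the classes of level $t_n^\lambda$ in $T_n^\lambda$, choose a joint eigenvector $v$ of the operators of degree zero with $q$ as small as possible. The operators of negative degree annihilate $v$. For $\deg e<D$, the identity $\iota_{x_ke}=x_k\iota_e$ therefore gives
\[
\theta_{x_ke,w'}v=\sum_{\deg w\le\deg e}\theta_{x_kw,w'}\theta_{e,w}v.
\]
Let $\deg w'=\deg e+1$. If $\deg w<\deg e$, then $\theta_{x_kw,w'}$ has negative degree, so the corresponding term vanishes by commutativity. Hence $\lambda_{x_ke,w'}=\sum_w\lambda_{x_kw,w'}\lambda_{e,w}$, that is, $\phi(x_ke)=\phi(x_k\phi(e))$. So $J$ is an ideal. The claim about the basis holds because $\phi(w)=w$ for $w\in W$ of degree at most $D$.

The last claim is empty in setting (C). In setting (G) we use the theorem of Bigatti, Hulett, and Pardue \cite{Bi,Hu,Pa}: the lexsegment ideal has the largest graded Betti numbers among ideals with a given Hilbert function. The lexsegment ideals attached to $B_\lambda$ and to $KW$ agree in degrees at most $D$, and hence so do their Betti numbers in these degrees.
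\end{proof}

For such a $\lambda$ define
\[
a_\lambda=\max\{\ell(r,d)\colon\Tor_r^A(B_\lambda,K)_d\ne0,\ d\le D\}.
\]
The pairs $(r,d)$ that occur lie in $\Omega$, and $(0,0)$ is one of them. Let $\KK(B_\lambda)_d$ be the degree $d$ part of the Koszul complex of $B_\lambda$.

A \emph{row} of \eqref{e:ss} is the $\lambda$-part of the complex $E^1_{\bullet,p}$ in a fixed internal degree $q$. In setting (C) we also fix $s$ and the degree of the first column. A row in high levels has the form
\[
\bigoplus_{d\ge0}(\Lambda\otimes KW)_d\otimes V_d.
\]
In setting (G), $V_d=(T_n^\lambda)_{p,q-d}$. In setting (C) only one $d$ occurs, and $V_d$ is the part of this space with the appropriate value of $s$. The row is \emph{short} if $V_d=0$ for $d>D$. This is automatic except in setting (G) with $\delta>0$.

\begin{lemma}
\label{l:rows}
The following statements hold.
\begin{enumerate}
\item A short row in high levels has a finite filtration by subcomplexes whose quotients are $\dim V_d$ copies of $\KK(B_\lambda)_d$ for each $d$. If $0\ne v\in V_d$ satisfies $\theta_{e,w}v=\lambda_{e,w}v$ for all the operators, then the filtration can be started with $\KK(B_\lambda)_d\otimes v$.
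\item If $t_{n+1}^\lambda$ is high, then $t_{n+1}^\lambda\le t_n^\lambda+a_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $V=\bigoplus_dV_d$ is finite dimensional. The differential of the row is given by \eqref{e:action}, and it involves only those values of the operators that lie in $V$. We consider only such values.

Let $V^u\subseteq V$ be the subspace annihilated by all products of $u$ operators of negative degree. These subspaces exhaust $V$, since degrees are bounded below. By commutativity all operators preserve them. On $V^u/V^{u-1}$ the operators of negative degree vanish. Filter this quotient by internal degree, starting with the largest, and triangularize the operators of degree zero on each piece. We obtain a complete flag of graded subspaces of $V$ on whose successive quotients $\theta_{e,w}$ acts as $\lambda_{e,w}$. It induces the required filtration. For the last assertion, add $Kv$ to each member of the flag.

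(ii) A class of level $t_{n+1}^\lambda$ in $T_{n+1}^\lambda$ yields a row with nonzero homology in some position $r$, at this level. If the row is short, then by (i) there is a $d\le D$ with $V_d\ne0$ and $\Tor_r^A(B_\lambda,K)_d\ne0$. Hence $t_{n+1}^\lambda\le t_n^\lambda+\ell(r,d)\le t_n^\lambda+a_\lambda$. If the row is not short, then a class in $V_d$ with $d>D$ has level $t_{n+1}^\lambda-r+\delta d>t_{n+1}^\lambda$. The inequality then follows from $a_\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ray}]
Since $t_n(Y)-an$ is not bounded above, there is an $n_0$ such that $t_{n_0}(Y)$ is high and $t_{n_0}(Y)>t_{n_0-1}(Y)+a$. Choose $\lambda$ with $t_{n_0}^\lambda=t_{n_0}(Y)$, and put $B=B_\lambda$. Lemma~\ref{l:rows}(ii) gives $a_\lambda>a$. We construct classes $v_n\in T_n^\lambda$ for $n\ge n_0$ whose level increases by $a_\lambda$ at each step. In particular they remain high.

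\smallskip
\emph{Setting (C).} Write $\ell(p,s)=\alpha p+\beta s$. Below, ``extreme'' means largest if $\alpha\ge0$ and smallest if $\alpha<0$. Choose $(r,d)$ attaining $a_\lambda$, with $r$ extreme among the indices for which $\Tor_r^A(B,K)_d\ne0$. Suppose that $v_n\in T_n^\lambda$ has level $t_n^\lambda$ and degrees $(p,q,s)$. We may assume that $p$ is extreme among the classes in $T_n^\lambda$ with these values of $q$ and $s$.

Consider the summand of the $\lambda$-part of \eqref{e:ss} with degree $d$ in the first column and with total degrees $q+d$ and $s+d$. By Lemma~\ref{l:rows}(i), each of its rows is an iterated extension of copies of $\KK(B)_d$. Hence, in high levels, $E^2$ is concentrated in a quadrant with corner $(r,p)$, and it is nonzero at the corner. The corner survives to $E^\infty$. We obtain a class $v_{n+1}\in T_{n+1}^\lambda$ of degrees $(p+r,q+d,s+d)$. Its level $t_n^\lambda+a_\lambda$ equals $t_{n+1}^\lambda$ by Lemma~\ref{l:rows}(ii), so the construction can be repeated.

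\smallskip
\emph{Setting (G).} Let $r$ be the largest index with $\Tor_r^A(B,K)_{\le D}\ne0$, and let $d$ be the least degree in this space. Then $\ell(r,d)=a_\lambda$, because $\delta D_0<1$. Call a class $v\in T_n^\lambda$ \emph{good} if
\[
\lev(v)\ge t_n^\lambda-\delta LD_0
\qquad\text{and}\qquad
\theta_{e,w}v=\lambda_{e,w}v\ \text{ whenever }\deg e\le D_0.
\]
There is a good class in width $n_0$. Indeed, take the eigenvector from the proof of Lemma~\ref{l:algebra}, and apply operators with $\deg w<\deg e\le D_0$ as long as the result stays nonzero. By Lemma~\ref{l:cut} this stops after fewer than $L$ steps.

Let $v\in T_n^\lambda$ be good and high, of degree $(p,q)$. The elements of $J$ of degree at most $D_0$ annihilate $\iota v$. By Lemma~\ref{l:algebra} they generate $J$ in all degrees up to $D$. Since $e-\phi(e)\in J$, it follows that $\theta_{e,w}v=\lambda_{e,w}v$ whenever $\deg e\le D$. We make two observations about the $\lambda$-part of \eqref{e:ss}.

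\begin{itemize}
\item[(a)] The rows with index $p'>p$ vanish in internal degrees at most $q+2D_0$. Otherwise $T_n^\lambda$ would contain a class of level at least $\lev(v)+1-2\delta D_0>t_n^\lambda$.
\item[(b)] The rows with $p-c\le p'\le p$ in internal degree $q+d$ are short. Otherwise $\delta>0$, and $T_n^\lambda$ would contain a class of level greater than $\lev(v)-c+\delta(D-D_0)\ge t_n^\lambda$.
\end{itemize}

By (b) and Lemma~\ref{l:rows}(i), in internal degree $q+d$ we have $E^2_{r',p'}=0$ for $r'>r$ and $p-c\le p'\le p$. The quotient of row $p$ by $\KK(B)_d\otimes v$ has no homology beyond position $r$ either. So $\Tor_r^A(B,K)_d\otimes v$ embeds in $E^2_{r,p}$. Take $0\ne\tau\in\Tor_r^A(B,K)_d$. No later differential hits $\tau\otimes v$, and by (a) all later differentials vanish on it.

By (a) again, in internal degrees at most $q+2D_0$ the space $E^\infty_{r,p}$ is the lowest step of the filtration on $(T_{n+1}^\lambda)_{p+r}$, and hence a subspace. So $\tau\otimes v$ defines a class $v'\in T_{n+1}^\lambda$ of degree $(p+r,q+d)$. The operators with $\deg e\le D_0$ keep $v'$ within this range of degrees and act through the factor $v$. Thus $\theta_{e,w}v'=\lambda_{e,w}v'$. Finally, Lemma~\ref{l:rows}(ii) gives
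\[
\lev(v')=\lev(v)+a_\lambda\ge t_{n+1}^\lambda-\delta LD_0.
\]
So $v'$ is good, and the construction can be repeated.

\smallskip
This proves (i) and (ii) in both settings. For (iii), each $\Sigma^kY$ is stable by Lemma~\ref{l:commute}(i), and $1\in W$. So $\iota$ is injective on the high part of $T_n(\Sigma^kY)$, where the threshold depends on $k$. This suffices because $\lev(v_n)-an\to\infty$.
\end{proof}

\section{From descendants to all widths}
\label{s:all}

A descendant of $M$ involves several consecutive widths of $M$. So Theorem~\ref{t:ray} produces a syzygy of $M_{n+k}$ only for some bounded $k$ that may depend on $n$. In this section we remove this dependence.

\begin{theorem}
\label{t:all}
Consider setting (C), or setting (G) with $\delta>0$, and assume that $M_n\ne0$ for $n\gg0$. Then there is $(r,d)\in\Omega$ with $t_n(M)=\ell(r,d)n+O(1)$. In setting (G) it can be chosen so that also $\pd M_n\ge rn-O(1)$.
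\end{theorem}

We will show that a certain family of homology groups is generated in bounded width, uniformly in $n$. An \emph{OI-space} is a functor $k\mapsto V_k$ from the sets $[k]$, $k\ge0$, with strictly increasing maps to $K$-vector spaces of arbitrary dimension. Let $F^{(d)}$ be the free OI-space on one generator of width $d$. An OI-space is
\begin{itemize}
\item \emph{bounded} if it is generated in bounded width;
\item \emph{presented} if it is the quotient of a bounded free OI-space by a bounded subobject;
\item \emph{coherent} if all of its bounded subobjects are presented.
\end{itemize}
The usual arguments for finitely presented modules, based on Schanuel's lemma, apply here. They show that the kernel of a map from a bounded object to a coherent one is bounded, and that coherence passes to subobjects, extensions, and quotients by bounded subobjects.

As before, put $(\sigma V)_k=V_{k+1}$ with the first position fixed, and let $\iota\colon V\to\sigma V$ be the natural map. Write $\kappa V=\ker\iota$ and $\partial V=\coker\iota$. Since $\sigma F^{(d)}=F^{(d)}\oplus F^{(d-1)}$, the functors $\sigma$ and $\partial$ preserve boundedness.

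\begin{lemma}
\label{l:reflect}
Let $V$ be an OI-space.
\begin{enumerate}
\item If $\partial V$ or $\sigma V$ is bounded, then so is $V$.
\item If $\partial V$ is presented and $\kappa V$ is bounded, then $V$ is presented.
\item If $\sigma V$ is presented (respectively, coherent), then so is $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\partial V$ is generated in widths at most $d$, then $V$ is generated in widths at most $d+1$. As $\partial V$ is a quotient of $\sigma V$, this gives (i). For the claims on presented objects, write $V=F/U$ with $F$ bounded and free. The exact sequences
\[
\kappa V\to\partial U\to\partial F\to\partial V\to0
\qquad\text{and}\qquad
0\to\sigma U\to\sigma F\to\sigma V\to0
\]
show that $\partial U$, respectively $\sigma U$, is bounded. So $U$ is bounded by (i). The claim on coherence follows by applying this to the bounded subobjects of $V$.
\end{proof}

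The next lemma is the key point. Its use of the part of a shift that is generated in smaller width follows Gan and Li \cite{GL}, who proved that presented OI-spaces form an abelian category.

\begin{lemma}
\label{l:coherent}
If $\kappa V$ is bounded and $\partial V$ is coherent, then $V$ is coherent.
\end{lemma}

\begin{proof}
We begin with a claim. Let $S$ be a bounded OI-space on which $\iota$ vanishes, and suppose that $S\subseteq N$, where $N$ is generated in widths at most $d$. Then for large $u$, the shift $\sigma^uS$ embeds in an OI-space generated in widths at most $d-1$. For $d=0$ this means that $\sigma^uS=0$.

To prove the claim, let $S$ be generated in widths less than $u$. Let $N'\subseteq\sigma^uN$ be spanned by the elements $\pi_*y$, where $y$ is a generator of $N$ and the image of $\pi$ meets $[u]$. This subobject is generated in widths at most $d-1$. Take $z\in S_{k'}$ with $k'<u$ and an increasing map $\rho\colon[k']\to[u+k]$. Choose an increasing map $\rho'$ that agrees with $\rho$ wherever $\rho>u$ and takes its remaining values in $\{2,\dots,u\}$. Expanding $z$ in the generators of $N$ shows that $\rho_*z-\rho'_*z\in N'$. The image of $\rho'$ misses $1$, so $\rho'_*z=0$. Hence $\sigma^uS\subseteq N'$, as claimed.

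Now let $\Hc$ be the class of all $V$ satisfying the hypothesis of the lemma. For $V\in\Hc$ and a bounded subobject $U\subseteq V$, the snake lemma gives
\begin{equation}
\label{e:snake}
0\to\kappa U\to\kappa V\to\kappa(V/U)\to\partial U\to\partial V\to\partial(V/U)\to0.
\end{equation}
It follows that $V/U\in\Hc$. Define $V^0=V$, $S^j=\kappa V^j$, and $V^{j+1}=V^j/S^j$. Each $S^j$ is bounded and annihilated by $\iota$. So \eqref{e:snake} yields exact sequences
\[
0\to S^{j+1}\to\sigma S^j\to\partial V^j.
\]
In particular $S^{j+u}\subseteq\sigma^uS^j$, and repeated use of the claim shows that $S^j=0$ for large $j$. By descending induction and Lemma~\ref{l:reflect}(iii), all $S^j$ are coherent. Thus $\kappa V$ is coherent for every $V\in\Hc$.

Return to \eqref{e:snake} for an arbitrary bounded $U\subseteq V$. We now know that $\kappa(V/U)$ is coherent. Hence $\kappa U$ is bounded and $\partial U$ is coherent. Being bounded, $\partial U$ is presented. So $U$ is presented by Lemma~\ref{l:reflect}(ii).
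\end{proof}

Call a complex $N$ of OI-spaces \emph{tame} if $H_u(N)$ is coherent for $u\ge0$ and bounded for $u\ge1$.

\begin{lemma}
\label{l:tame}
The following statements hold.
\begin{enumerate}
\item If $N'\to N\to N''$ is an exact triangle with $N'$ and $N''$ tame, then $N$ is tame.
\item If $\sigma N$ or $\cone(\iota\colon N\to\sigma N)$ is tame, then $N$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the closure properties above and the exact sequence
\[
H_{u+1}(N'')\to H_u(N')\to H_u(N)\to H_u(N'')\to H_{u-1}(N').
\]
In (ii), the case of $\sigma N$ is Lemma~\ref{l:reflect}. For the cone, use the exact sequences
\[
0\to\partial H_u(N)\to H_u(\cone\iota)\to\kappa H_{u-1}(N)\to0.
\]
For $u\ge0$ they show that $\partial H_u(N)$ is coherent and $\kappa H_u(N)$ is bounded. So $H_u(N)$ is coherent by Lemma~\ref{l:coherent}. For $u\ge1$, the object $\partial H_u(N)$ is then the kernel of a map from a bounded object to a coherent one. Hence it is bounded, and so is $H_u(N)$.
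\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
By Theorem~\ref{t:ray}, $M$ is $a$-small for $a=\max\ell(\Omega)$. It is not $a$-small for any $a<0$, because the nonzero modules $M_n$ are generated in bounded degrees. Let $a^*$ be the least element of $\ell(\Omega)$ for which $M$ is $a^*$-small. Choose $a<a^*$ such that $M$ is not $a$-small and the open interval $(a,a^*)$ misses $\ell(\Omega)$. Theorem~\ref{t:ray} gives $(r,d)$, a descendant $Y=\Delta_{U_h}\cdots\Delta_{U_1}M$, and classes $v_n\in T_n(Y)$ for $n\ge n_0$. By \eqref{e:small} we have $\ell(r,d)=a^*$. Let $p_n$ and $q_n$, and in setting (C) also $s_n$, be the degrees of $v_n$.

For a descendant $Z$, the assignment $k\mapsto\KK_n(\Sigma^kZ)$ is a complex of OI-spaces, with increasing maps acting on the first $k$ columns of $Z_{k+n}$. For $e\ge0$ take its part of internal degree $q_n-e$, and in setting (C) also require $s=s_n$. Shift it so that homological degree $p_n-h$ becomes degree $1$. Let $N(Z,e)$ be the direct sum of these complexes over all $n\ge n_0$. By the definition of $Y^j$ there are exact triangles
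\begin{equation}
\label{e:triangle}
\bigoplus_{w\in W_j}N(Y^{j-1},e+\deg w)\longrightarrow\sigma N(Y^{j-1},e)\longrightarrow N(Y^j,e),
\end{equation}
in which the summand with $w=1$ is mapped by $\iota$.

We claim that $H_{\ge0}(N(Y^j,e))=0$ for all $j$ once $e$ is large. In setting (C) the complex itself vanishes when $e>q_n-s_n$, and this bound does not depend on $n$. In setting (G), the triangles defining the $Y^j$ give
\[
t_n(\Sigma^{k+1}Y^{j-1})\le\max\{t_n(\Sigma^kY^{j-1}),\,t_n(\Sigma^kY^j)\}.
\]
Since $Y^m$ is acyclic, $t_n(\Sigma^kY^j)\le\max_{j'}t_n(Y^{j'})\le a^*n+O(1)$, uniformly in $k$. On the other hand, a class in the $n$th summand of $H_{\ge0}(N(Y^j,e))$ has level at least $a^*n+\delta e-O(1)$. As $\delta>0$, the claim follows.

Next we show that every $N(Y^j,e)$ is tame, by descending induction on $e$ and, for fixed $e$, on $j$. The case $j=m$ is trivial. Let $N=N(Y^{j-1},e)$. If $W_j=\emptyset$, then $\sigma N=N(Y^j,e)$ is tame. Otherwise $1\in W_j$, and \eqref{e:triangle} gives an exact triangle
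\[
\bigoplus_{1\ne w\in W_j}N(Y^{j-1},e+\deg w)\longrightarrow\cone(\iota\colon N\to\sigma N)\longrightarrow N(Y^j,e).
\]
Only finitely many summands on the left have homology in nonnegative degrees, so both outer terms are tame. In either case $N$ is tame by Lemma~\ref{l:tame}.

Consequently there is a $k_0$ such that the OI-spaces $H_u(N(M,e))$ with $1\le u\le h+1$ and $e\ge0$ are all generated in widths at most $k_0$. The same then holds for each of their direct summands.

Let $n$ be large. By Theorem~\ref{t:ray}(iii), $T_n(\Sigma^{k_0}Y)$ is nonzero in the degrees of $v_n$. The complex $\Sigma^{k_0}Y$ has a finite filtration whose quotients are direct sums of complexes $\Sigma^kM(-e)$ placed in homological degree $u$, where $k\ge k_0$, $e\ge0$, and $0\le u\le h$. So for some such $k$, $e$, and $u$,
\[
T_n(\Sigma^kM)_{p_n-u,\,q_n-e}\ne0,
\]
with $s=s_n$ in setting (C). If an OI-space generated in widths at most $k_0$ vanishes in width $k_0$, then it vanishes in all larger widths. Therefore the displayed space is also nonzero for $k=k_0$.

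Applying Lemma~\ref{l:nakayama} $k_0$ times, we find a class in $T_{n+k_0}(M)$ of homological degree $p_n-u$ and internal degree at most $q_n$. In setting (C) its value of $s$ lies between $s_n$ and $q_n$. In both settings its level is at least $a^*n-O(1)$. In setting (G) its homological degree is $rn+O(1)$. Since $k_0$ does not depend on $n$, the theorem follows.
\end{proof}

\section{Projective dimension and Betti polygons}
\label{s:main}

We can now prove the main results. The field $K$ is arbitrary again. Betti numbers are unchanged by field extension, so in the proofs we may assume that $K$ is algebraically closed.

\begin{theorem}
\label{t:pd}
Let $M$ be a finitely generated graded OI-module with $M_n\ne0$ for $n\gg0$. Then there is an integer $b$ with $0\le b\le c$ such that
\[
\pd_{R_n}M_n=bn+O(1).
\]
In particular, this holds for $M_n=R_n/I_n$ whenever $(I_n)_{n\ge1}$ is a $\Sym$-invariant or $\Inc^i$-invariant chain of proper graded ideals.
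\end{theorem}

\begin{proof}
First use setting (G) with $\delta=0$, so that $t_n(M)=\pd M_n$. Let $b$ be the least integer for which $M$ is $b$-small. Then $0\le b\le c$ and $\pd M_n\le bn+O(1)$. Theorem~\ref{t:ray} with $a=b-1$ gives a descendant $Y$ with classes of degree $(r_0n,d_0n)+O(1)$, where $r_0\ge b$ and $d_0\le D_0$.

Now use setting (G) with some $\delta>0$, and let $(r,d)$ be as in Theorem~\ref{t:all}. By \eqref{e:small}, $Y$ is $\ell(r,d)$-small. Hence
\[
r\ge r-\delta d\ge r_0-\delta d_0\ge b-\delta D_0>b-1.
\]
So $r\ge b$, and Theorem~\ref{t:all} gives $\pd M_n\ge bn-O(1)$.
\end{proof}

The Krull dimension of $R_n/I_n$ is eventually linear \cite[Theorem 7.10]{NR17}. With the Auslander--Buchsbaum formula we obtain a dichotomy for the Cohen--Macaulay defect.

\begin{corollary}
Along an $\Inc^i$-invariant chain of proper graded ideals,
\[
\dim(R_n/I_n)-\depth(R_n/I_n)=\varepsilon n+O(1)
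\]
for an integer $\varepsilon\ge0$. So this difference is either bounded or at least $n-O(1)$.
\end{corollary}

For column-graded chains we can describe the growth of the Betti table in every direction. In the next statement a polygon may degenerate to a segment or a point.

\begin{theorem}
\label{t:polygon}
Let $(I_n)_{n\ge1}$ be a column-graded $\Inc^i$-invariant chain of proper ideals, and put
\[
P_n=\conv\{(p,q)\colon\beta_{p,q}(R_n/I_n)\ne0\}\subseteq\RR^2.
\]
Then there is a lattice polygon $\Pi$ such that the Hausdorff distance between $P_n$ and $n\Pi$ is bounded. In particular, $\reg(R_n/I_n)=an+O(1)$, where $a$ is the integer $\max\{q-p\colon(p,q)\in\Pi\}$.
\end{theorem}

\begin{proof}
Use setting (C). Since $q=s$ on $T_n(M)$, Theorem~\ref{t:all} shows that for every linear form $\ell$,
\begin{equation}
\label{e:support}
\max_{P_n}\ell=h(\ell)n+O(1)\qquad\text{with }\ h(\ell)\in\ell(\Omega).
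\end{equation}
As a pointwise limit of support functions, $h$ is sublinear. So it is the support function of a compact convex set $\Pi$, and it is continuous. Consider the finitely many lines in the space of linear forms on which two distinct points of $\Omega$ take the same value. By continuity, on each component of their complement $h$ is evaluation at a single point of $\Omega$. Hence $\Pi$ is the convex hull of these points.

Apply \eqref{e:support} to finitely many inequalities that define $\Pi$. Each point of $P_n$ violates the corresponding inequalities for $n\Pi$ by a bounded amount, so it lies within bounded distance of $n\Pi$. Conversely, let $z$ be a vertex of $\Pi$, and choose $\ell$ whose maximum on $\Pi$ is attained only at $z$. A point of $P_n$ that maximizes $\ell$ is within bounded distance of $n\Pi$, and $\ell$ takes the value $\ell(nz)+O(1)$ there. So this point is within bounded distance of $nz$. The claim follows by convexity.
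\end{proof}

\begin{example}
\label{ex:basic}
Let $J\subsetneq A$ be a graded ideal, and let $I_n$ be generated by a copy of $J$ in each column. Then $R_n/I_n=(A/J)^{\otimes n}$. So $\Pi$ is the convex hull of the Betti table of $A/J$, and $b=\pd(A/J)$. The chain of initial ideals has slope $\pd(A/\ini J)$, which can be larger.
\end{example}

\begin{example}
Let $c=2$, and let $I_n$ be generated by the $2$-minors of $(x_{k,j})$. By the Eagon--Northcott resolution, $P_n$ is the convex hull of $(0,0)$, $(1,2)$, and $(n-1,n)$ for $n\ge2$. So $\Pi$ is the segment from $(0,0)$ to $(1,1)$. It is the convex hull of the Betti table of $A$ modulo a linear form, reflecting the fact that all columns of a matrix of rank one lie on a common line.
\end{example}

\section{Concluding remarks}
\label{s:remarks}

Our results apply to the lattices and monoids that motivate \cite[Section 7]{LR}. Consider a $\Sym$-invariant chain of lattices in $\ZZ^{c\times n}$ whose elements have coordinate sum zero. The associated lattice ideals form a $\Sym$-invariant chain of graded ideals. By Theorem~\ref{t:pd}, the depth of the corresponding monoid algebras is linear in $n$ up to a bounded error.

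Hierarchical models satisfy more. Let $\Gamma$ be a simplicial complex on $[m]$ that contains the vertex $m$. Fix the numbers of levels $r_1,\dots,r_{m-1}$, and let $r_m=n$ grow. The toric ideals of these models form a $\Sym$-invariant chain with $c=r_1\cdots r_{m-1}$. The chain is column-graded, because the margins determine the total of each of the $n$ slices of a table. The finiteness theorem of Ho\c{s}ten and Sullivant \cite{HoS} concerns the Markov bases, that is, the first step of the resolutions. Theorem~\ref{t:polygon} shows that the outline of the entire Betti table is governed by one lattice polygon.

For arbitrary graded chains, our method applies only to linear forms that do not increase with the internal degree. The reason is that the twists in $W\otimes Y$ are unbounded, so \eqref{e:small} fails for the form $q-p$. Thus the following question remains.

\begin{problem}
Does $\reg(R_n/I_n)=an+O(1)$ hold, with an integer $a$, along every $\Inc^i$-invariant chain of proper graded ideals?
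\end{problem}

\end{document}
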